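# Absence of bound states for line defects in crystals with a mirror plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a Helmholtz-type operator in $\mathbb R^d$, $d\ge2$, whose coefficient is the sum of a fully periodic crystal and a line defect. The defect is periodic along its axis and decays exponentially away from it. In three dimensions this is the scalar model of a photonic crystal waveguide, for which the absence of bound states is an open problem. We solve it for generic crystals with a mirror plane perpendicular to the axis: for such a crystal the spectrum is purely absolutely continuous, whatever the defect. In the first band gap the same holds for every crystal with such a mirror plane.

## I. INTRODUCTION

A line defect in a photonic crystal acts as a waveguide. At frequencies in a band gap, waves cannot enter the crystal and stay close to the defect. Whether they travel along it is a separate question. A dispersion curve of the guide could be exactly flat, and there would then be a bound state, localized in all directions. Excluding this is a basic problem in the spectral theory of periodic media; see [1, Section 9.2] and [2].

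We study the problem
$$
-\frac1{\varepsilon(\mathbf x)}\Delta u=\lambda u\quad\text{in }\mathbb R^d,\qquad \varepsilon=\varepsilon_0+\varepsilon_1 .
$$
The crystal $\varepsilon_0$ is periodic in all directions. The defect $\varepsilon_1$ is periodic along the last coordinate axis and decays exponentially in the other $d-1$ directions. We assume that the crystal has a mirror plane perpendicular to this axis. Our main result is that, for a generic crystal of this kind, *every* defect gives purely absolutely continuous spectrum. No smallness, smoothness, symmetry or sign condition is imposed on the defect.

Absolute continuity for fully periodic Schrödinger operators goes back to Thomas [3]. Periodic guides in a homogeneous background were treated by Filonov and Klopp [4], Exner and Frank [5], and Black, Damanik, Kuchment, Malinovitch and Young [6]. For a periodic background, Hoang and Radosz [7] proved the absence of eigenvalues in the plane, for defects of bounded width. Filonov [8] then obtained absolute continuity, again in the plane, for superexponentially decaying defects. To our knowledge there is no corresponding result for line defects in a three-dimensional crystal.

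The restriction to the plane comes from the method. With one transverse variable, the resolvent of the crystal is an integral over a circle, and it can be continued in the axial quasimomentum by following finitely many poles. With two transverse variables the circle becomes a torus, and the poles become a transcendental complex curve. We show that a mirror plane allows the continuation to be carried out with arbitrarily small deformations of the torus. This works in every dimension, and it is also why any exponential rate of decay suffices.

Several ideas are taken from earlier work. The overall scheme, a Fredholm problem continued to large imaginary quasimomentum, is that of [3, 7]. The use of a reflection to obtain self-adjointness at complex quasimomenta is due to Friedlander [9, 10], who treated fully periodic operators and hard-wall guides. Deformations of the Brillouin torus were used by Gérard [11], and our positivity condition is a form of the Mourre estimate of [12]. The passage from analyticity to absolute continuity follows [4]. Genericity arguments for a different question, the structure of band edges, appear in [13, 14].

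We do not settle the three-dimensional problem in full. General crystals without a mirror plane, the exceptional symmetric crystals, and the Maxwell system remain open.

## II. NOTATION AND PRELIMINARIES

### A. Crystals, defects and Floquet–Bloch transformations

Put $n=d-1$. We write $\mathbf x=(x,y)\in\mathbb R^n\times\mathbb R$, $\tilde{\mathbf x}=(x,-y)$, $D_x=-i\nabla_x$ and $D_y=-i\partial_y$. Let $\Omega=\mathbb R^d/\mathbb Z^d$ and $S=\mathbb R^n\times(\mathbb R/\mathbb Z)$. Inner products are linear in the first argument.

A *crystal* is a real function $\varepsilon_0\in L^\infty(\Omega)$ with a positive lower bound. It is *symmetric* if it is even in $y$. A *line defect* is a real function $\varepsilon_1$ on $S$ such that $\varepsilon=\varepsilon_0+\varepsilon_1$ has a positive lower bound and
$$
b:=e^{2\alpha|x|}\varepsilon_1\in L^\infty(S)\quad\text{for some }\alpha>0. \tag{1}
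$$

The operator $\mathcal H=-\varepsilon^{-1}\Delta$ with domain $H^2(\mathbb R^d)$ is self-adjoint in $L^2(\mathbb R^d,\varepsilon)$. It is unitarily equivalent to the direct integral over $k\in(-\pi,\pi)$ of the operators
$$
\mathcal H(k)=-\varepsilon^{-1}\Delta_k,\qquad -\Delta_k=D_x^2+(D_y+k)^2,
$$
in $L^2(S,\varepsilon)$. The crystal is described by the cell operators
$$
Q(p,k)=(D_x+p)^2+(D_y+k)^2-\lambda\varepsilon_0:\ H^2(\Omega)\to L^2(\Omega),\qquad (p,k)\in\mathbb C^n\times\mathbb C .
$$
They are Fredholm of index zero. Unless stated otherwise, $\lambda>0$. If $\psi\in\ker Q(p,k)$, the Bloch wave $\Psi=e^{i(p\cdot x+ky)}\psi$ solves $\Delta\Psi+\lambda\varepsilon_0\Psi=0$. We denote the band functions of the crystal by $\lambda_1(p,k)\le\lambda_2(p,k)\le\dots$

### B. Three lines of self-adjointness

Let the crystal be symmetric. For $\kappa\in\{0,\pi\}$ put
$$
\Lambda_\kappa=\{\kappa+it:t>0\},\qquad R_\kappa\psi(x,y)=e^{-2i\kappa y}\psi(x,-y).
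$$
The operator $R_\kappa$ is a unitary involution on $L^2(\Omega)$. It commutes with $D_x$ and with even functions, and it anticommutes with $D_y+\kappa$. We work on the curve
$$
\Lambda=\Lambda_0\cup[0,\pi]\cup\Lambda_\pi ,
$$
which $\cos k$ maps bijectively onto $\mathbb R$. On the real axis we set $k(t)=t$ and $R=I$. On $\Lambda_\kappa$ we set $k(t)=\kappa+it$ and $R=R_\kappa$. In each case
$$
L(p,t):=R\,Q(p,k(t))
$$
is a quadratic polynomial in $(p,t)$, self-adjoint for real $(p,t)$. A shift of $p$ by a vector in $2\pi\mathbb Z^n$ changes $L$ by a unitary conjugation.

**Definition 1.** Fix $\lambda$. A *standing system* at $k=k(t)$ consists of a point $p\in\mathbb R^n$ and vectors $\psi_1,\dots,\psi_{d+1}\in\ker L(p,t)$ with
$$
\sum_j\langle\nabla_pL\,\psi_j,\psi_j\rangle=0 .
$$
Its *flux* is $\sum_j\langle\partial_tL\,\psi_j,\psi_j\rangle$. It is *trivial* if all $\psi_j$ vanish.

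A real $k$ is a *threshold* if there is a nontrivial standing system at $k$. A *critical pair* consists of two standing systems at the same $k$, not both trivial, whose fluxes add up to zero. If one exists, $k$ is called *critical*.

**Definition 2.** The number $\lambda$ is *free* if every point of $[0,\pi]$, with at most one exception, can be joined to infinity by a path in $\Lambda$ that contains no critical point.

These notions depend only on the crystal. For real $k$ they make sense without the symmetry. On a simple band, a nontrivial standing system amounts to a Bloch wave with zero transverse group velocity. Note that $\lambda$ is free if $\Lambda$ contains at most one critical point, or if all critical points lie on one of the two rays.

### C. Standard facts

**(F1) Compactness.** Suppose that $p,k,\lambda$ converge along a sequence and that the crystals converge uniformly. By elliptic regularity and Rellich's theorem, unit vectors in the kernels of the operators $Q$ have a subsequence converging in $H^2(\Omega)$ to a unit vector in the kernel of the limit.

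**(F2) Analytic sets.** Let $L$ depend polynomially on finitely many real parameters, and let $P$ be the orthogonal projection onto its kernel at a base point. Near that point $L+P$ is invertible, and
$$
\ker L=\{\psi=(L+P)^{-1}\eta:\ \eta\in\operatorname{ran}P,\ P\psi=\eta\}. \tag{2}
$$
With the vectors $\eta$ as coordinates, standing systems and critical pairs therefore form, locally, real analytic sets in finite-dimensional spaces. A real analytic set is a countable union of real analytic manifolds [15]. Along a curve in such a manifold, differentiation of $L\psi=0$ gives
$$
\langle\dot L\psi,\psi\rangle=0. \tag{3}
$$

**(F3) Unique continuation.** An $H^2_{\rm loc}$ solution of $\Delta\Psi+\lambda\varepsilon_0\Psi=0$ in $\mathbb R^d$ that vanishes to infinite order at a point is zero [16, Theorem 17.2.6].

It follows that, for a symmetric crystal and $k\in\Lambda_\kappa$, a nonzero Bloch wave cannot vanish identically on a plane $y=y_0$ with $y_0\in\{0,\frac12\}$. Otherwise $\Psi(x,y)+\Psi(x,2y_0-y)$ would have zero Cauchy data on the plane and would vanish. This is impossible, because the two terms have different Floquet multipliers $e^{ik}\ne e^{-ik}$.

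## III. MAIN RESULT AND GENERAL PLAN OF THE PAPER

### A. The main result

For $0\le r\le\infty$, let $X^r$ be the set of symmetric crystals of class $C^r$, with the $C^r$ topology.

**Theorem 1.** *Let $d\ge2$. There is a dense $G_\delta$ subset of $X^r$ such that, for every crystal in it and every line defect, the spectrum of $\mathcal H$ is purely absolutely continuous. In particular, $\mathcal H$ has no eigenvalues.*

The theorem rests on a criterion that holds for all symmetric crystals.

**Theorem 2.** *Let the crystal be symmetric, and let $N$ be a Borel set of measure zero consisting of free numbers. Then the spectral projection $1_N(\mathcal H)$ vanishes for every line defect.*

In the gaps, where the guided modes live, we have more explicit statements. They cover discontinuous crystals.

**Theorem 3.** *Let $\varepsilon_0$ be any symmetric crystal, and let $I\subset(0,\infty)$ be a compact interval in one of its spectral gaps.*

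*(i) If $I\subset(\max\lambda_1,\min\lambda_2)$, then for every line defect the spectrum of $\mathcal H$ in $I$ is purely absolutely continuous.*

*(ii) Let $\chi_0,\chi_1$ be the indicator functions of the layers $\operatorname{dist}(y,\mathbb Z)<a$ and $\operatorname{dist}(y,\frac12+\mathbb Z)<a$. For every sufficiently small $a>0$ and almost every sufficiently small $(s_0,s_1)\in\mathbb R^2$, the conclusion of (i) holds for the crystal $\varepsilon_0+s_0\chi_0+s_1\chi_1$, whichever gap contains $I$.*

*(iii) For each fixed $\alpha$ in (1), the conclusion extends from the crystals in (i) and (ii) to all crystals, symmetric or not, in an $L^\infty$ neighbourhood of them.*

**Remark 1.** The proofs apply to any lattice of the form $\Gamma'\times\mathbb Z$. They also apply to Schrödinger operators $-\Delta+V_0+V_1$ and all real $\lambda$, after replacing $-\lambda\varepsilon_0$ by $V_0-\lambda$ and $\lambda\varepsilon_1$ by $-V_1$.

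The proof has four steps.

**1.** We express the resolvent of the crystal on $S$ as an integral over a deformed torus of transverse quasimomenta $p$. This gives a Fredholm determinant $F(k,\lambda)$. Absolute continuity follows if $F(\cdot,\lambda)$ does not vanish identically on any interval.

**2.** Suppose that it does. We continue $F$ along a path that weaves around $\Lambda$, first to $0$ or $\pi$ and then up one of the rays. This is possible as long as we meet no critical point.

**3.** High up on the ray, the torus can be returned to its real position. Thomas' estimate then shows that the continued determinant is not zero.

**4.** For a generic crystal no $\lambda$ has two critical points. Hence one of the two routes to infinity is always open.

### B. Plan of the paper

Sections IV–VII carry out these four steps, and Section VIII assembles the proofs of the theorems. The proofs of four technical lemmas are in the appendices.

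## IV. REFORMULATION OF THE PROBLEM

### A. Integrals over deformed tori

For $|\operatorname{Im}p|<\alpha$ define $J(p):L^2(S)\to L^2(\Omega)$ by
$$
J(p)g(x,y)=\sum_{m\in\mathbb Z^n}e^{-ip\cdot(x+m)-\alpha|x+m|}g(x+m,y).
$$
This operator is bounded and holomorphic in $p$. The function $J(\bar p)^*Q(p,k)^{-1}J(p)$ is holomorphic where it is defined, and $2\pi\mathbb Z^n$-periodic in $p$.

Let $v:\mathbb R^n\to\mathbb R^n$ be smooth and $2\pi\mathbb Z^n$-periodic, with $|v|<\alpha$. It defines a torus $\Gamma_v=\{p+iv(p)\}\subset\mathbb C^n/2\pi\mathbb Z^n$. We call $(k,v)$ *admissible* if $Q(\cdot,k)$ is invertible on $\Gamma_v$. This is an open condition. For admissible pairs put
$$
A_v(k,\lambda)=\frac1{(2\pi)^n}\int_{\Gamma_v}J(\bar p)^*Q(p,k)^{-1}J(p)\,dp_1\wedge\dots\wedge dp_n,
$$
$$
F_v(k,\lambda)={\det}_d\bigl(I-\lambda bA_v(k,\lambda)\bigr).
$$
The embedding $H^2(\Omega)\subset L^2(\Omega)$ lies in the Schatten class $\mathfrak S_d$, so $A_v$ is holomorphic in $(k,\lambda)$ with values in $\mathfrak S_d$. The regularized determinant $F_v$ is therefore holomorphic, and it vanishes exactly when $I-\lambda bA_v$ is not invertible [17, Chapter 9]. If $(k,0)$ is admissible, the Floquet transform in $x$ gives
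$$
A_0(k,\lambda)=e^{-\alpha|x|}(-\Delta_k-\lambda\varepsilon_0)^{-1}e^{-\alpha|x|}. \tag{4}
$$

**Proposition 1.** *Fix $\lambda\in\mathbb C$, and let $(k_\xi,v_\xi)$, $0\le\xi\le1$, be a continuous family of admissible pairs. If $k_\xi$ is constant, then $A_{v_0}=A_{v_1}$ at this point. In general, if $F_{v_0}$ vanishes identically near $k_0$, then $F_{v_1}$ vanishes identically near $k_1$.*

*Proof.* For $\xi$ in a short interval, all convex combinations of the $v_\xi$ are admissible for all $k$ in a disc containing the points $k_\xi$. The integrand is a closed form. By Stokes' theorem, $A_{v_\xi}$ is independent of $\xi$ on this disc. Both claims follow from a finite covering and the identity theorem. ∎

### B. Admissible deformations

We call $(v,\sigma)\in\mathbb R^n\times\mathbb R$ *positive* at a real point $(p,t,\lambda)$ if
$$
\langle(v\cdot\nabla_pL+\sigma\,\partial_tL)\psi,\psi\rangle>0\quad\text{for all }0\ne\psi\in\ker L(p,t).
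$$
This condition is convex in $(v,\sigma)$, and it holds trivially if the kernel is zero. If $v$ is a smooth periodic vector field, we call $(v,\sigma)$ *positive at $t$* if $(v(p),\sigma)$ is positive at every $p$. The next two lemmas are proved in Appendix A.

**Lemma 1.** *Positivity is an open condition on $(p,t,\lambda,v,\sigma)$. For every compact set on which it holds there is $h_0>0$ such that:*

*(a) $Q(p+ihv,k(t+ih\sigma))$ is invertible for $0<|h|\le h_0$;*

*(b) in the case $k(t)=t$, it is also invertible with $\lambda-is$ in place of $\lambda$, for $0\le h\le h_0$ and $0<s\le h_0$.*

**Lemma 2.** *(a) A real $k$ is not a threshold if and only if some pair $(v,0)$ is positive at $k$.*

*(b) If $k(t)$ is not critical, then some pair $(v,\sigma)$ is positive at $t$.*

*(c) For a symmetric crystal, if $\kappa\in\{0,\pi\}$ is not critical, then it is not a threshold.*

Suppose that $k_0$ is not a threshold for $\lambda_0$. Take $v$ from Lemma 2(a) and a small $h>0$. By Lemma 1 and Proposition 1,
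$$
A_{hv}(k,\lambda-is)=A_0(k,\lambda-is)
$$
for real $(k,\lambda)$ near $(k_0,\lambda_0)$ and small $s>0$. Hence
$$
A(k,\lambda):=\lim_{s\downarrow0}A_0(k,\lambda-is),\qquad F(k,\lambda):={\det}_d(I-\lambda bA(k,\lambda))
$$
are defined and real analytic on the open set of non-thresholds. Their local holomorphic extensions are $A_{hv}$ and $F_{hv}$, for any such $v$ and all small $h$.

### C. Reduction to the determinant

The following statement does not use the symmetry.

**Proposition 2.** *Let $N\subset(0,\infty)$ be a Borel null set. Suppose that for each $\lambda\in N$:*

*(a) $F(\cdot,\lambda)$ does not vanish identically on any interval of non-thresholds in $(0,\pi)$;*

*(b) no interval in $(0,\pi)$ consists of critical points.*

*Then $1_N(\mathcal H)=0$.*

*Proof.* Let $\mathcal Z$ be the set of $(k,\lambda)\in(0,\pi)\times(0,\infty)$ for which $k$ is a threshold or $F(k,\lambda)=0$. For $\operatorname{Im}z<0$, the resolvent identity gives
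$$
e^{-\alpha|x|}(-\Delta_k-z\varepsilon)^{-1}e^{-\alpha|x|}=A_0(k,z)\bigl(I-zbA_0(k,z)\bigr)^{-1}.
$$
If $(k,\lambda)\notin\mathcal Z$, the right side is bounded for $z$ near $\lambda$. So is $\langle(\mathcal H(k)-z)^{-1}f,f\rangle_\varepsilon$ for every compactly supported $f$. The spectrum of $\mathcal H(k)$ is then purely absolutely continuous near $\lambda$ [18, Theorem XIII.19].

Since $\mathcal H(-k)$ is the complex conjugate of $\mathcal H(k)$, it suffices to show that the set
$$
\{k:\ (k,\lambda)\in\mathcal Z\text{ for some }\lambda\in N\}
$$
is null.

Consider first a zero of $F$ with $\lambda\in N$. By (a) there is $j\ge0$ such that the real or imaginary part $f$ of $\partial_k^jF$ satisfies $f=0$ and $\partial_kf\ne0$ there. These zeros are thus covered by countably many smooth graphs $k=\varphi(\lambda)$, and each $\varphi$ maps null sets to null sets.

Now consider the thresholds. By (F2), the nontrivial standing systems, with $k$ and $\lambda$ variable, form countably many analytic manifolds. On each of them, (3) gives
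$$
\Phi\,dk=\Bigl(\sum_j\langle\varepsilon_0\psi_j,\psi_j\rangle\Bigr)d\lambda ,
$$
where $\Phi$ is the flux. By Sard's theorem, the points where $dk=0$ contribute a null set of values of $k$. Near any other point we can take $k$ as one of the coordinates, and then $\lambda=\ell(k)$ with $\ell$ analytic. If $\ell$ is not constant, $\ell^{-1}(N)$ is null. If $\ell$ is constant, then $\Phi=0$ and a whole interval of points is critical. By (b), this constant is not in $N$. ∎

## V. ANALYTIC CONTINUATION

In this section the crystal is symmetric and $\lambda$ is fixed. We omit $\lambda$ from the notation where possible.

### A. Continuation along a segment

**Proposition 3.** *Let $[t_0,t_1]$ parametrize a segment of $[0,\pi]$, $\Lambda_0$ or $\Lambda_\pi$ without critical points. Let $(v_j,\sigma_j)$ be positive at $t_j$, for $j=0,1$. Then, for all small $h>0$, the two pairs $(k(t_j+ih\sigma_j),hv_j)$ are joined by a continuous family of admissible pairs.*

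*Proof.* By Lemma 2(b) there is a positive pair at each $t$. By openness and compactness of the torus, it stays positive nearby. Convexity and a partition of unity give a continuous family $(v_t,\sigma_t)$, positive at $t$, with the prescribed values at the ends. By Lemma 1(a), the pairs $(k(t+ih\sigma_t),hv_t)$ are admissible for small $h$. ∎

### B. Turning the corner

At $k=\kappa$ the operator $R$ changes from $I$ to $R_\kappa$. A deformation that is positive on the real axis need not be positive on the ray, so we must be able to exchange the torus.

**Proposition 4.** *Suppose that $\kappa\in\{0,\pi\}$ is not a threshold and that $F$ vanishes identically near $\kappa$. Then there is $\delta>0$ such that $F_v(k)=0$ for every admissible pair with $|k-\kappa|<\delta$ and $|v|<\delta$.*

*Proof.* Near $\kappa$, a Schur complement reduces $I-\lambda bA(k)$ to a holomorphic matrix whose determinant vanishes identically. Solving over the field of meromorphic germs and clearing denominators, we find a holomorphic function $g_k\not\equiv0$ with
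$$
g_k=\lambda bA(k)g_k. \tag{5}
$$

*Step 1: an $L^2$ bound.* This is Agmon's argument [19]. Let $k$ be real. Since $b$ is real, (5) shows that $\langle A(k)g_k,g_k\rangle$ is real. Put
$$
u_s=(-\Delta_k-(\lambda-is)\varepsilon_0)^{-1}e^{-\alpha|x|}g_k,\qquad s>0 .
$$
Then
$$
s\|\varepsilon_0^{1/2}u_s\|^2=-\operatorname{Im}\langle A_0(k,\lambda-is)g_k,g_k\rangle .
$$
The right side extends differentiably to $s=0$ and vanishes there. Hence $u_s$ is bounded in $L^2(S)$. By Parseval's identity and Fatou's lemma,
$$
U(p,k):=Q(p,k)^{-1}J(p)g_k
$$
is square integrable over those $p\in[-\pi,\pi]^n$ where it is defined.

*Step 2: $U$ extends holomorphically near every point $(p^0,\kappa)$ with $p^0$ real.* We may assume that $\ker Q(p^0,\kappa)\ne0$. Let $(v^0,0)$ be positive at this point, and write $p=p^0+zv^0+p'$ with $p'\perp v^0$.

By Lemma 1(a), for small real $p'$ and $k-\kappa$, the operator $Q$ is invertible at all small nonreal $z$. By the analytic Fredholm theorem, $U$ is meromorphic in $z$ with only real poles. Choose a small $\rho$ such that $Q$ is invertible on $|z|=\rho$ for $(p',k)=(0,\kappa)$. This persists for nearby complex $(p',k)$, so
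$$
\widehat U(z,p',k)=\frac1{2\pi i}\oint_{|\zeta|=\rho}\frac{U(\zeta,p',k)}{\zeta-z}\,d\zeta,\qquad |z|<\rho,
$$
is holomorphic in all variables, with values in $H^2(\Omega)$.

For each real $k$ and almost every real $p'$, Step 1 shows that $U$ is square integrable in $z\in(-\rho,\rho)$. It then has no poles, and $\widehat U=U$. Thus the holomorphic identity $Q\widehat U=Jg_k$ holds for these $(p',k)$, and hence everywhere. So $\widehat U$ is the required extension.

*Step 3: conclusion.* By compactness, $U$ is holomorphic for $|\operatorname{Im}p|<\delta$ and $|k-\kappa|<\delta$, with some $\delta>0$. For every admissible pair in this range, Stokes' theorem gives
$$
A_v(k)g_k=\frac1{(2\pi)^n}\int_{\Gamma_0}J(\bar p)^*U(p,k)\,dp=:a_k .
$$
The function $a_k$ is holomorphic and independent of $v$. Taking a small deformation that represents $A$ near $\kappa$, we obtain $g_k=\lambda ba_k$ from (5), first near $\kappa$ and then on the whole disc. Hence $g_k\in\ker(I-\lambda bA_v(k))$ for every such $v$. Since $g_k$ has only isolated zeros and admissibility is open, $F_v(k)=0$. ∎

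### C. Discussion of the continuation

Without self-adjointness, the points where $Q$ is not invertible typically form a set of real codimension two. A torus moving with $k$ can cross this set transversally, and no small deformation removes the crossing. On $\Lambda$, positivity makes the imaginary part of the deformed operator definite on the kernel, and this does remove it.

At a nontrivial standing system, moving $p$ does not help to first order. We must move $k$ off $\Lambda$, to the side dictated by the sign of the flux. The path may therefore change sides many times. It is blocked only when no side works, and this happens at the critical points. Since a single critical point cannot block both routes to infinity, Section VII only has to exclude two of them.

## VI. ASYMPTOTIC BEHAVIOR AS $\operatorname{Im}k\to\infty$

Let $p$ be real and $k=\theta+i\tau$. On a Fourier mode with frequency $m\in2\pi\mathbb Z$ in $y$, the symbol of $Q+\lambda\varepsilon_0$ has imaginary part $2\tau(m+\theta)$. A Neumann series gives Thomas' estimate, valid for any crystal:
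$$
\|Q(p,\theta+i\tau)^{-1}\|\le\frac2{\pi\tau}\qquad\text{if }\operatorname{dist}(\theta,2\pi\mathbb Z)\ge\frac\pi2\ \text{ and }\ \pi\tau\ge2\lambda\|\varepsilon_0\|_\infty. \tag{6}
$$
For such $\theta$, it follows from (4) that
$$
F_0(\theta+i\tau)\ne0\quad\text{for all large }\tau. \tag{7}
$$
Near $\Lambda_0$ we need an additional argument.

**Lemma 3.** *Let the crystal be symmetric. There is $T$, depending only on an upper bound for $\lambda\|\varepsilon_0\|_\infty$, such that for $\tau\ge T$ and $\kappa\in\{0,\pi\}$:*

*(a) the pair $(v,\sigma)=(0,-1)$ is positive at the point $\kappa+i\tau$ of $\Lambda_\kappa$;*

*(b) the pair $(\kappa+\theta+i\tau,0)$ is admissible for $0<\theta\le\pi/2$.*

*Proof.* For $\kappa=\pi$, the kernels are zero by (6). Let $\kappa=0$ and $0\le\theta\le\pi/2$, and let $\psi$ be a unit vector in $\ker Q(p,\theta+i\tau)$. Since $2|m+\theta|\ge|m|$, the equation gives
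$$
\|D_y\psi\|\le\lambda\|\varepsilon_0\|_\infty/\tau .
$$
Define real numbers $\beta,\gamma$ by $\langle R_0D_y\psi,\psi\rangle=i\beta$ and $\langle R_0\psi,\psi\rangle=\gamma$. Then $|\beta|\le\|D_y\psi\|$. Also $\gamma\ge1-\|D_y\psi\|/\pi$, because $R_0$ fixes the modes with $m=0$. Hence $\beta+\tau\gamma>0$ for large $\tau$.

For $\theta=0$ we have $\langle\partial_tL\,\psi,\psi\rangle=-2(\beta+\tau\gamma)$, which proves (a). For $\theta>0$, the identity $Q(p,k)=Q(p,0)+2kD_y+k^2$ gives
$$
0=\operatorname{Im}\langle R_0Q\psi,\psi\rangle=2\theta(\beta+\tau\gamma).
$$
This is impossible, which proves (b). ∎

## VII. CRITICAL POINTS OF A GENERIC CRYSTAL

A *configuration* for a symmetric crystal consists of $\lambda>0$, two points $k_1,k_2\in\Lambda$, and a critical pair at each. Each pair is normalized so that the squared norms of its vectors add up to one. For a bounded real function $\chi$ on $\Omega$ that is even in $y$, define the real numbers
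$$
w_l[\chi]=\sum_{\psi\text{ in the pair at }k_l}\langle R\chi\psi,\psi\rangle,\qquad w_\omega=\omega_1w_1+\omega_2w_2,\quad\omega\in S^1 .
$$
In local arguments we let $t$ range over all of $\mathbb R$ when $R=I$.

### A. A consequence of Sard's theorem

**Lemma 4.** *Let $\varepsilon_*$ be a symmetric crystal and $E$ a finite-dimensional space of bounded real even functions. Consider the set of pairs $(\phi,\mathcal C)$, where $\phi\in E$ is small and $\mathcal C$ is a configuration for $\varepsilon_*+\phi$. Let $\mathcal Y$ be a relatively open subset of it whose projection to $E$ is not a null set.*

*Then on some nonempty open subset of $E$ there are analytic maps $\mathcal C(\phi)$ and $\omega(\phi)\in S^1$ such that $(\phi,\mathcal C(\phi))\in\mathcal Y$ and*
$$
w_{\omega(\phi)}[\chi]=0\quad\text{for all }\chi\in E. \tag{8}
$$

*Proof.* By (F2), $\mathcal Y$ is a countable union of analytic manifolds. By Sard's theorem, one of them projects submersively to $E$ at some point. This gives a local analytic section $\mathcal C(\phi)$.

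Differentiate along this section in the direction $\chi$, and sum (3) over the pair at $k_l$. By Definition 1, the terms containing $\dot p$ and $\dot t$ cancel. What remains is
$$
\lambda\,w_l[\chi]+\dot\lambda\,w_l[\varepsilon_*+\phi]=0,\qquad l=1,2 .
$$
On a smaller open set we can choose $\omega(\phi)$ analytically so that $w_\omega[\varepsilon_*+\phi]=0$. Then (8) follows. ∎

### B. Smooth perturbations

Fix a configuration for a smooth symmetric crystal $\varepsilon_*$. Nearby configurations are described, as in (2), by a finite list $\mathbf m$ of real coordinates: $\lambda$, the two values of $t$, the points $p$ and the vectors $\eta$. The formula $\psi=(L+P)^{-1}\eta$ defines $w_\omega(\phi,\mathbf m)$ for all $(\phi,\mathbf m)$ near the base point, whether or not they describe a configuration.

At the base point, the derivative of $w_\omega[\chi]$ in the direction $\phi$, with $\mathbf m$ fixed, is $2\lambda\,\mathfrak b_\omega(\phi,\chi)$, where
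$$
\mathfrak b_\omega(\phi,\chi)=\sum_{l=1}^2\omega_l\sum_{\psi\text{ at }k_l}\operatorname{Re}\langle(L+P)^{-1}R\,\phi\psi,\ \chi R\psi\rangle. \tag{9}
$$
The next lemma is proved in Appendix B.

**Lemma 5.** *If $k_1\ne k_2$, then for every $\omega\in S^1$ the form $\mathfrak b_\omega$ has infinite rank on the smooth real even functions.*

**Proposition 5.** *For all crystals in a dense $G_\delta$ subset of $X^r$, every $\lambda>0$ has at most one critical point in $\Lambda$.*

*Proof.* For $j\ge1$, consider the configurations satisfying
$$
j^{-1}\le\lambda\le j,\qquad|k_1-k_2|\ge j^{-1},\qquad\operatorname{Im}k_l\in\{0\}\cup[j^{-1},j],
$$
with all points $p$ in $[-\pi,\pi]^n$. Let $\mathcal B_j\subset X^r$ be the set of crystals that have such a configuration. It is closed by (F1). By Baire's theorem and the density of smooth crystals, it suffices to show that no smooth $\varepsilon_*$ is an interior point of $\mathcal B_j$.

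Take one of these configurations for $\varepsilon_*$, and let $N_0$ be the number of its coordinates $\mathbf m$. By Lemma 5 and compactness of $S^1$, there is a finite-dimensional space $E_0$ of smooth real even functions such that, for every $\omega$, the form $\partial_\phi w_\omega$ has rank greater than $N_0+1$ on $E_0\times E_0$. This remains true for $\mathbf m$ in a neighbourhood $\mathcal V$ of the base point and for $\|\phi\|_\infty$ small.

By (F1), finitely many such neighbourhoods cover the configurations under consideration for $\varepsilon_*$, and also those for $\varepsilon_*+\phi$ when $\|\phi\|_\infty$ is small. Let $E$ be the sum of the corresponding spaces $E_0$.

Suppose that $\varepsilon_*+\phi\in\mathcal B_j$ for all small $\phi\in E$. Then Lemma 4 applies in one of the neighbourhoods $\mathcal V$. Differentiating (8) with respect to $\phi$ gives
$$
\partial_\phi w_\omega=-\partial_{(\mathbf m,\omega)}w_\omega\circ d_\phi(\mathbf m,\omega)\quad\text{on }E\times E .
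$$
The right side has rank at most $N_0+1$, a contradiction. ∎

### C. Thin layers

**Proposition 6.** *In the setting of Theorem 3(ii), for small $a$ and almost every small $(s_0,s_1)$, no $\lambda\in I$ has critical points on both rays.*

*Proof.* Let $I'$ be a compact interval in the same gap whose interior contains $I$. For $\lambda\in I'$ and symmetric crystals close to $\varepsilon_0$, all critical points on the rays satisfy $t_0\le t\le T$, with fixed $t_0>0$. The lower bound holds because $\lambda$ is in a gap, and the upper bound follows from Lemma 3(a).

For $\varepsilon_0$, the unit kernel vectors with $\lambda\in I'$, $t_0\le t\le T$ and $p\in[-\pi,\pi]^n$ form a compact subset of $H^2(\Omega)$. By (F3), their traces on $y=0$ and $y=\frac12$ are bounded below in $L^2$. On these two planes $R_\kappa\psi$ equals $\psi$ and $e^{i\kappa}\psi$, respectively. Hence, for small $a$,
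$$
\langle R_\kappa\chi_0\psi,\psi\rangle>0,\qquad e^{i\kappa}\langle R_\kappa\chi_1\psi,\psi\rangle>0 .
$$
By (F1), these inequalities persist for small $(s_0,s_1)$.

So if $k_1\in\Lambda_0$ and $k_2\in\Lambda_\pi$, the vectors $(w_l[\chi_0],w_l[\chi_1])$ have signs $(+,+)$ and $(+,-)$. They are linearly independent. Thus (8) is impossible for $E=\operatorname{span}\{\chi_0,\chi_1\}$, and Lemma 4 gives the claim. ∎

## VIII. PROOF OF THE MAIN THEOREMS

*Proof of Theorem 2.* Let $\lambda$ be free. Condition (b) of Proposition 2 holds by Definition 2. Suppose that (a) fails, so that $F$ vanishes on an interval of non-thresholds. Choose $k_0$ in this interval and $\kappa\in\{0,\pi\}$ such that neither the closed segment from $k_0$ to $\kappa$ nor the ray $\Lambda_\kappa$ contains a critical point.

By Lemma 2(c), $\kappa$ is not a threshold. Apply Proposition 3 to the real segment, with positive pairs of the form $(v,0)$ at both ends. Proposition 1 then shows that $F$ vanishes identically near $\kappa$.

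Take $\delta$ from Proposition 4, and $T>\delta$ large enough for Lemma 3. Apply Proposition 3 on $\Lambda_\kappa$ to the interval $[\delta/2,T]$, with any positive pair at $\delta/2$ and with $(0,-1)$ at $T$. For small $h$, Proposition 4 shows that the determinant vanishes identically near the initial point. The final admissible pair is $(\kappa+h+iT,0)$.

By Lemma 3(b), we can continue with the real torus to $\kappa+\frac\pi2+iT$ and then vertically upwards. Proposition 1 gives $F_0(\kappa+\frac\pi2+i\tau)=0$ for all $\tau\ge T$. This contradicts (7). So (a) holds, and Proposition 2 applies. ∎

*Proof of Theorem 1.* For the crystals of Proposition 5, every $\lambda>0$ is free. By Theorem 2, $1_N(\mathcal H)=0$ for every Borel null set $N\subset(0,\infty)$. Finally, $\mathcal H\ge0$ and $\ker\mathcal H=0$. ∎

*Proof of Theorem 3.* In a gap there are no thresholds and no real critical points. Moreover, $F=F_0$ is analytic on the whole real axis.

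(i) By Lemma 6 in Appendix C, the pair $(\frac\pi2+i\tau,0)$ is admissible for all $\tau\ge0$. By Proposition 1 and (7), $F(\cdot,\lambda)$ is not identically zero. Now apply Proposition 2.

(ii) By Proposition 6, every $\lambda\in I$ is free. Now apply Theorem 2.

(iii) In both cases, for each $\lambda\in I$ there is a continuous family of admissible pairs joining a pair $(k_0,0)$ with $k_0$ real to a pair $(\kappa+\frac\pi2+iT,0)$, where $T$ is as large as we wish. In case (i) this is the vertical segment. In case (ii), we go a short distance up a ray without critical points, apply Proposition 3 with the initial pair $(v,\sigma)=(0,0)$, and finish with Lemma 3(b).

This family is compact and depends only on the crystal, $\lambda$ and $\alpha$. It therefore stays admissible under uniformly small changes of $\lambda\varepsilon_0$. Neither (6), (7) nor Propositions 1 and 2 use the symmetry. A finite covering of $I$ completes the proof. ∎

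## APPENDIX A: PROOF OF LEMMAS 1 AND 2

*Proof of Lemma 1.* Openness follows from (F1). Put $M=v\cdot\nabla_pL+\sigma\partial_tL$. This operator is symmetric and of first order, and
$$
L(p+ihv,t+ih\sigma)=L(p,t)+ihM+O(h^2),
$$
where the remainder is bounded on $L^2(\Omega)$. In case (b), the change of $\lambda$ adds the term $is\varepsilon_0$.

If the lemma fails, there are unit kernel vectors $\psi$ along a sequence with $h,s\to0$, where $s=0$ in case (a). Taking imaginary parts gives
$$
h\langle M\psi,\psi\rangle+s\langle\varepsilon_0\psi,\psi\rangle=O(h^2).
$$
By (F1) and positivity, $\langle M\psi,\psi\rangle\ge c>0$ along a subsequence. This is a contradiction in both cases. ∎

*Proof of Lemma 2.* Let $W(p)\subset\mathbb R^n\times\mathbb R$ be the convex hull of the vectors
$$
\bigl(\langle\nabla_pL\,\psi,\psi\rangle,\ \langle\partial_tL\,\psi,\psi\rangle\bigr),\qquad\psi\in\ker L(p,t),\quad\|\psi\|=1 .
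$$
It is compact, and possibly empty. By Carathéodory's theorem, $(0,\Phi)\in W(p)$ exactly when there is a standing system at $p$ with $\sum_j\|\psi_j\|^2=1$ and flux $\Phi$.

(a) A positive pair $(v,0)$ clearly excludes nontrivial standing systems. Conversely, if there are none, the projection of $W(p)$ to $\mathbb R^n$ misses the origin. Separation gives a positive vector $(v,0)$ at each $p$. These vectors are patched together by a partition of unity on the torus.

(b) Suppose that $(0,\Phi_1)\in W(p_1)$ and $(0,\Phi_2)\in W(p_2)$ with $\Phi_1\ge0\ge\Phi_2$. Rescaling the two systems then gives a critical pair. Hence there is $\sigma\in\{\pm1\}$ such that no $W(p)$ meets the closed cone $\{(0,\Phi):\sigma\Phi\le0\}$.

Separating $W(p)$ from this cone gives a positive vector $(v,\sigma')$ with $\sigma\sigma'\ge0$. After a small perturbation and a rescaling we have $\sigma'=\sigma$. Now patch as in (a).

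(c) At $k=\kappa$, conjugation by $R_\kappa$ preserves $Q$ and $\nabla_pQ$ and changes the sign of $\partial_kQ$. So if $(v,\sigma)$ is positive, then so is $(v,-\sigma)$, and hence $(v,0)$. ∎

## APPENDIX B: PROOF OF LEMMA 5

*Step 1: the kernel of the form.* The operator $K=(L+P)^{-1}R$ in (9) satisfies $QK=I-RPR$. It acts continuously on every Sobolev space, and $RPR$ is smoothing. Thus $K$ is a parametrix of the elliptic operator $Q$.

Take a small ball $B$ with closure in $(0,1)^n\times(0,\frac12)$. Let $\mathcal G$ be the Dirichlet Green function of $-\Delta-\lambda\varepsilon_*$ in a slightly larger ball. It is real. Up to a smooth function, the kernel of $K$ on $B\times B$ is
$$
e^{-i(p,k)\cdot(\mathbf x-\mathbf x')}\,\mathcal G(\mathbf x,\mathbf x').
$$
The same holds on the mirror image of $B$, with the reflected Green function. Between the two balls the kernel is smooth.

For each vector $\psi$ in (9), put
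$$
\Psi=e^{i(p\cdot x+ky)}\psi,\qquad\Psi^\dagger=e^{-i(p\cdot x+ky)}\,\overline{R\psi}.
$$
Then $\Psi^\dagger(\mathbf x)=\overline{\Psi(\mathbf x)}$ for real $k$, and $\Psi^\dagger(\mathbf x)=\overline{\Psi(\tilde{\mathbf x})}$ on the rays. Define
$$
\varrho_l(\mathbf x,\mathbf x')=\sum_{\psi\text{ at }k_l}\operatorname{Re}\bigl[\Psi^\dagger(\mathbf x)\Psi(\mathbf x')+\Psi^\dagger(\tilde{\mathbf x})\Psi(\tilde{\mathbf x}')\bigr],\qquad\varrho=\omega_1\varrho_1+\omega_2\varrho_2 .
$$
These are smooth solutions of $\Delta u+\lambda\varepsilon_*u=0$ in each variable. Restrict $\mathfrak b_\omega$ to the even periodic extensions of functions in $C_c^\infty(B)$. Its kernel on $B\times B$ is then $\varrho\,\mathcal G$ plus a smooth function.

*Step 2: finite rank forces $\varrho=0$.* Suppose that $\mathfrak b_\omega$ has finite rank. The corresponding operator and its transpose map test functions to smooth functions, so the kernel is a finite sum of products of smooth functions. Hence $\varrho\,\mathcal G$ is smooth across the diagonal.

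Fix $\mathbf x'\in B$ and suppose that $\varrho(\cdot,\mathbf x')\not\equiv0$. By (F3), its Taylor series at $\mathbf x'$ has a first nonzero homogeneous term $q(\mathbf z)$, where $\mathbf z=\mathbf x-\mathbf x'$. Let $\ell$ be the degree of $q$. The equation shows that $q$ is harmonic.

If $d=2$, the leading term of $\varrho\,\mathcal G$ is a nonzero multiple of $q(\mathbf z)\log|\mathbf z|$. This is impossible for a smooth function.

If $d\ge3$, the leading term is a nonzero multiple of $q(\mathbf z)|\mathbf z|^{2-d}$. By smoothness, this must be a polynomial of degree $\ell+2-d<\ell$. On the unit sphere it equals $q$, which is orthogonal to all polynomials of lower degree. This is a contradiction.

Thus $\varrho=0$ on $\mathbb R^d\times B$. By (F3) in the second variable, $\varrho=0$ everywhere.

*Step 3: $\varrho\ne0$.* Let $e_d$ be the unit vector along the axis. Since $\cos k_l$ is real,
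$$
\varrho_l(\mathbf x,\mathbf x'+e_d)+\varrho_l(\mathbf x,\mathbf x'-e_d)=2\cos k_l\;\varrho_l(\mathbf x,\mathbf x').
$$
As $\cos k_1\ne\cos k_2$, the identity $\varrho=0$ forces $\omega_1\varrho_1=\omega_2\varrho_2=0$.

For real $k_l$, however, $\varrho_l(\mathbf x,\mathbf x)\ge\sum|\Psi(\mathbf x)|^2$, which is not identically zero. For $k_l$ on a ray, $\varrho_l(\mathbf x,\mathbf x)=2\sum|\Psi(\mathbf x)|^2$ on the plane $y=0$, which is not identically zero by (F3). Hence $\omega=0$, a contradiction. ∎

## APPENDIX C: THE FIRST GAP

The following is a variant of Friedlander's argument [9].

**Lemma 6.** *Let the crystal be symmetric, $p\in\mathbb R^n$ and $\tau>0$. If $Q(p,\frac\pi2+i\tau)$ is not invertible, then $\lambda_2(p,0)\le\lambda$.*

*Proof.* Let $\Psi$ be a nonzero Bloch wave with this quasimomentum, and let $Y$ be the span of $\Psi(\mathbf x)$ and $\Psi(\tilde{\mathbf x})$. Their multipliers in $y$ are $z=ie^{-\tau}$ and $1/z$. So $Y$ is two-dimensional, and it is invariant under the reflections in $y=0$ and $y=\frac12$.

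For $u_1,u_2\in Y$, the Wronskian
$$
\int_{[0,1]^n}\bigl(\partial_yu_1\,\bar u_2-u_1\,\partial_y\bar u_2\bigr)\,dx
$$
is independent of $y$. On pairs of basis vectors, the shift $y\mapsto y+1$ multiplies it by $e^{\pm2\tau}$ or by $-1$. It therefore vanishes on $Y$.

Apply this also with $u_2$ replaced by its reflection, and add the two identities. We find that $\int\partial_yu_1\,\bar u_2\,dx=0$ on both planes $y=0$ and $y=\frac12$. By Green's formula,
$$
\int_{[0,1]^n\times(0,1/2)}\bigl(|\nabla u|^2-\lambda\varepsilon_0|u|^2\bigr)\,d\mathbf x=0\qquad(u\in Y).
$$
Extend the restrictions of these functions to $0<y<\frac12$ evenly and periodically in $y$. By (F3), this gives a two-dimensional space of $H^1_{\rm loc}$ functions with quasimomentum $(p,0)$ and Rayleigh quotient $\lambda$. The min–max principle yields $\lambda_2(p,0)\le\lambda$. ∎
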